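\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\ee}{\mathrm{e}}

\title[Heat kernel asymptotics on isoradial graphs via a subsolution]
{Heat kernel asymptotics on isoradial graphs \\ via an explicit subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Gaussian and Poissonian asymptotics of the heat kernel on isoradial graphs, due to Schwarz, Sturm and Wardetzky, in the limit where time and mesh size vanish together. The sharp Gaussian lower bound comes from one explicit subsolution of the discrete heat equation. The proof also yields rates of convergence.
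\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

At small times, a heat kernel sees the geodesic distance on a manifold, but the number of steps on a graph. By Varadhan's formula \cite{varadhan}, the heat kernel $k$ of a complete Riemannian manifold with distance $\rho$ obeys
\[
-2t\log k_t(x,y)\longrightarrow \rho(x,y)^2 \qquad (t\to0),
\]
whereas the heat kernel $p$ of a graph with combinatorial distance $d$ obeys
\[
\frac{\log p_t(x,y)}{\log t}\longrightarrow d(x,y) \qquad (t\to0),
\]
see \cite{klmst}. The two laws compete when a graph approximates the plane and its mesh size shrinks along with the time. Schwarz, Sturm and Wardetzky \cite{ssw} determined the outcome for isoradial graphs. The purpose of this note is to give an elementary proof of their two main theorems.

To state them, consider isoradial graphs $\Gamma_h$ of mesh size $h$ that satisfy Assumptions~\ref{ass:primal} and~\ref{ass:dual} below, which are those of \cite{ssw}. Write $p^h$ for the heat kernel of $\Gamma_h$ and $d_h$ for its combinatorial distance, and fix $\tau>0$. As $h\to0$, we obtain
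\begin{equation}\label{eq:intro-euclid}
-2h^\beta\tau\,\log p^h_{h^\beta\tau}(x,y)=|x-y|^2+O\bigl(h^{1-\beta}+h^\beta|\log h|\bigr)
\end{equation}
for $0<\beta<1$ (Theorem~\ref{thm:euclid}), and
\begin{equation}\label{eq:intro-graph}
\frac{h}{\log h^{\beta-1}}\log p^h_{h^\beta\tau}(x,y)=h\,d_h(x,y)+O\bigl(|\log h|^{-1}\bigr)
\end{equation}
for $\beta>1$ (Theorem~\ref{thm:graph}). Both estimates are uniform for bounded $|x-y|$. With $o(1)$ in place of the error terms, they are Theorems~3.1 and~4.1 of \cite{ssw}.

The difficulty lies in the lower bound on $p^h$ in \eqref{eq:intro-euclid}, which concerns the probability of ending at one given vertex and requires the exact constant in the exponent. The only earlier proof known to us is that of \cite{ssw}. It first derives a large deviation principle on path space from Puhalskii's results on semimartingales. It then passes from open sets to single vertices by means of a volume estimate, a Poincar\'e inequality, and an adaptation of Delmotte's proof \cite{delmotte} of the parabolic Harnack inequality by Moser iteration. We replace all of these steps by a comparison with one function: a plane wave multiplied by a Gaussian whose centre travels from $y$ to $x$. The plane wave carries the exact exponent, and the Gaussian localizes the function at $y$ at the initial time. The comparison starts from the same Poisson bound that gives \eqref{eq:intro-graph}. None of the cited results is needed in the proofs.

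The ideas that we combine are classical. Bounding a heat kernel from below by a subsolution is the method of Cheeger and Yau \cite{cheegeryau}. For equations in nondivergence form, barriers of the type $s^{-K}\exp(-|u|^2/(cs))$ appear in the work of Landis \cite{landis}, and barriers with a moving centre in that of Krylov and Safonov \cite{krylovsafonov}. The plane wave is the analytic form of Cram\'er's exponential tilt \cite{dembozeitouni}. Our upper bound is the usual Chernoff argument, compare \cite{davies} and \cite[Lemma~2]{mustapha}, and our Poisson bounds are of the kind proved by Metzger and Stollmann \cite{metzger} and used in \cite{ssw}. What we add is the choice of barrier and the verification, in Lemma~\ref{lem:subsolution}, that it is a subsolution on the whole graph, including the region where its logarithmic gradient is large.

Gaussian estimates with non-matching constants in the exponents are known for reversible walks \cite{delmotte}, for walks with symmetric increments \cite{mustapha}, and on isoradial graphs \cite[Section~7]{okamura}. Large deviations for heat kernels on lattice boxes, in the scaling that corresponds to $\beta=1$, are studied in \cite{falzoni}.

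The potential theory of isoradial graphs goes back to Duffin \cite{duffin} and was developed further in \cite{kenyon,chelkaksmirnov}. As in \cite{ssw}, the exact constant in \eqref{eq:intro-euclid} originates in the observation of Chelkak and Smirnov that the Laplacian of such a graph is exact on quadratic polynomials.

\section{Preliminaries}\label{sec:prelim}

We write $\xi\cdot\eta=\operatorname{Re}(\bar\xi\eta)$ for the scalar product on $\mathbb C$, and $a_+=\max\{a,0\}$. The letter $C$ denotes positive constants that depend only on the numbers $c_p$ and $c_d$ introduced below and may change from line to line.

\subsection{Isoradial graphs}

For $h>0$, let $\Gamma_h=(V_h,E_h)$ be an infinite plane graph with straight edges whose faces tile $\mathbb C$. We suppose that $\Gamma_h$ is \emph{isoradial with mesh size $h$}: every face is a polygon inscribed in a circle of diameter $h$ and contains the centre of that circle in its interior. Adjacency is denoted by $u\sim v$, and $d_h(u,v)$ is the least number of edges on a path from $u$ to $v$.

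The dual edge $e^*$ of $e\in E_h$ joins the centres of the two faces adjacent to $e$. The segments $e$ and $e^*$ are the diagonals of a rhombus with side length $h/2$, so their lengths $|e|$ and $|e^*|$ are at most $h$. The duals of the edges at a vertex $u$ bound a closed polygon $D_u$, the \emph{dual face} of $u$, which is inscribed in the circle of radius $h/2$ about $u$. The dual faces tile the plane. Throughout, we impose the following two conditions.

\begin{assumption}\label{ass:primal}
For some $c_p>0$, we have $|e|\ge c_ph$ for all $h>0$ and $e\in E_h$.
\end{assumption}

\begin{assumption}\label{ass:dual}
For some $c_d>0$, we have $|e^*|\ge c_dh$ for all $h>0$ and $e\in E_h$.
\end{assumption}

Since $D_u$ consists of one half of each rhombus at $u$, its area $A_u$ satisfies
\begin{equation}\label{eq:area}
\tfrac14c_pc_d\,h^2\;\le\; A_u=\tfrac14\sum_{e\ni u}|e|\,|e^*|\;\le\; h^2 .
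\end{equation}

\begin{lemma}\label{lem:distance}
For all $u,v\in V_h$, we have $h\,d_h(u,v)\le C(h+|u-v|)$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices whose dual faces meet the segment $[u,v]$. These faces lie within distance $h$ of the segment, hence in a region of area $2h|u-v|+\pi h^2$. By \eqref{eq:area}, $\#W\le C(1+|u-v|/h)$. For any point of the plane, the vertices whose dual faces contain it form a single vertex, an edge, or the boundary cycle of a face. As $[u,v]$ is connected, it follows that $W$ spans a connected subgraph. Since $u,v\in W$, we get $d_h(u,v)\le\#W$.
\end{proof}

\subsection{The Laplacian}

For an edge $e=\{u,v\}$, put $\omega_{uv}=|e^*|/|e|$ and $q_{uv}=\omega_{uv}/(2A_u)$. The geometric Laplacian $\Delta_h$ and the generator $L$ are given by
\[
Lf(u)=\tfrac12\Delta_hf(u)=\sum_{v\sim u}q_{uv}\bigl(f(v)-f(u)\bigr).
\]
The identities in the next lemma are equivalent to \cite[Lemma~2.2(i)]{chelkaksmirnov}. We include the short proof.

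\begin{lemma}\label{lem:moments}
For all $u\in V_h$ and $\xi,\eta\in\mathbb C$,
\begin{equation}\label{eq:moments}
\sum_{v\sim u}q_{uv}(v-u)=0,\qquad
\sum_{v\sim u}q_{uv}\bigl(\xi\cdot(v-u)\bigr)\bigl(\eta\cdot(v-u)\bigr)=\xi\cdot\eta .
\end{equation}
In particular, $\sum_{v\sim u}q_{uv}|v-u|^2=2$. Moreover, with $q_0=c_d/2$ and $\lambda=2/c_p^2$,
\begin{equation}\label{eq:rates}
\min_{v\sim u}q_{uv}\ge q_0h^{-2},\qquad \sum_{v\sim u}q_{uv}\le\lambda h^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u+w_1,\dots,u+w_n$ be the corners of $D_u$ in counterclockwise order, and let $w_{n+1}=w_1$. The neighbours of $u$ are the points $u+z_j$ with $z_j=w_j+w_{j+1}$. If $\omega_j$ is the weight of the corresponding edge, then $w_{j+1}-w_j=i\omega_jz_j$, because the diagonals of a rhombus are orthogonal. Hence
\[
i\sum_j\omega_jz_j=\sum_j(w_{j+1}-w_j)=0,\qquad
i\sum_j\omega_jz_j^2=\sum_j(w_{j+1}^2-w_j^2)=0,
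\]
while $\sum_j\omega_j|z_j|^2=4A_u$ by \eqref{eq:area}. Now \eqref{eq:moments} follows from the identity
\[
2(\xi\cdot z)(\eta\cdot z)=(\xi\cdot\eta)|z|^2+\operatorname{Re}(\bar\xi\bar\eta z^2).
\]
The first bound in \eqref{eq:rates} holds since $\omega_{uv}\ge c_d$ and $A_u\le h^2$. The second holds since $c_p^2h^2\sum_{v\sim u}q_{uv}\le\sum_{v\sim u}q_{uv}|v-u|^2=2$.
\end{proof}

\subsection{Heat kernels}\label{ssec:kernels}

If $X^h$ is the continuous-time random walk on $\Gamma_h$ with generator $L$, the \emph{heat kernel} is
\[
p^h_t(u,v)=A_v^{-1}\,\mathbb P_u[X^h_t=v].
\]
For arbitrary $x,y\in\mathbb C$, the quantities $p^h_t(x,y)$ and $d_h(x,y)$ are evaluated at vertices nearest to $x$ and $y$. This moves each point by at most $h/2$.

The graph $h^{-1}\Gamma_h$ has mesh size $1$ and the same constants $c_p$ and $c_d$. Let $P_t(\cdot,\cdot)$ denote the transition probabilities of its random walk. Its jump rates are $h^2$ times those of $X^h$, so \eqref{eq:area} gives
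\begin{equation}\label{eq:scaling}
\log p^h_t(u,v)=\log P_{t/h^2}(u/h,v/h)+O(|\log h|)\qquad(u,v\in V_h,\ h\le\tfrac12).
\end{equation}
\emph{From now on, except in the two theorems and their proofs, we work on a single graph of mesh size $1$}, with vertex set $V$ and combinatorial distance $d$.

By \eqref{eq:rates}, $L$ is a bounded operator on $\ell^\infty(V)$ and $\Pi=I+L/\lambda$ is a stochastic matrix. Thus
\begin{equation}\label{eq:series}
P_t=\ee^{tL}=\ee^{-\lambda t}\sum_{n\ge0}\frac{(\lambda t)^n}{n!}\,\Pi^n .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $u,v\in V$, $d=d(u,v)$ and $t>0$. Then
\[
\ee^{-\lambda t}\,\frac{(q_0t)^d}{d!}\le P_t(u,v)\le\frac{(\lambda t)^d}{d!}.
\]
\end{lemma}

\begin{proof}
Following a shortest path gives $\Pi^d(u,v)\ge(q_0/\lambda)^d$, so the term $n=d$ in \eqref{eq:series} yields the lower bound. For the upper bound, use that $\Pi^n(u,v)=0$ for $n<d$, and that $\Pi^n(u,v)\le1$ and $n!\ge d!\,(n-d)!$ for $n\ge d$.
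\end{proof}

\section{The Euclidean regime}\label{sec:euclid}

\begin{theorem}\label{thm:euclid}
Let $(\Gamma_h)_{h>0}$ be isoradial graphs satisfying Assumptions~\ref{ass:primal} and~\ref{ass:dual}, and let $0<\beta<1$ and $\tau,R>0$. As $h\to0$,
\[
-2h^\beta\tau\,\log p^h_{h^\beta\tau}(x,y)=|x-y|^2+O\bigl(h^{1-\beta}+h^\beta|\log h|\bigr)
\]
uniformly over $x,y\in\mathbb C$ with $|x-y|\le R$. In particular, the left-hand side converges to $|x-y|^2$ uniformly on compact subsets of $\mathbb C\times\mathbb C$.
\end{theorem}

The theorem follows by rescaling two bounds for mesh size $1$, which we prove in Sections~\ref{ssec:upper} and~\ref{ssec:lower}. In both, we fix $x,y\in V$ and $t\ge1$ with $|x-y|\le t$, and we consider the velocity
\[
b=\frac{y-x}{t},\qquad |b|\le1 .
\]

\subsection{Upper bound}\label{ssec:upper}

Edges have length at most $1$, and $|\ee^\alpha-1-\alpha-\alpha^2/2|\le|\alpha|^3$ for $|\alpha|\le1$. Therefore \eqref{eq:moments} implies that
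\begin{equation}\label{eq:wave}
\Bigl|\sum_{v\sim u}q_{uv}\bigl(\ee^{b\cdot(v-u)}-1\bigr)-\tfrac12|b|^2\Bigr|
\le|b|\sum_{v\sim u}q_{uv}\bigl(b\cdot(v-u)\bigr)^2=|b|^3
\end{equation}
at every vertex $u$. In other words, plane waves are almost eigenfunctions of $L$.

\begin{proposition}\label{prop:upper}
We have $\log P_t(x,y)\le-\frac12t|b|^2+t|b|^3$.
\end{proposition}

\begin{proof}
Let $f(u)=\ee^{b\cdot(u-y)}$ and $\Lambda=\frac12|b|^2+|b|^3$. By \eqref{eq:wave}, $\Pi f\le(1+\Lambda/\lambda)f$, so $P_tf\le\ee^{\Lambda t}f$ by \eqref{eq:series}. As $f>0$ and $f(y)=1$, we get $P_t(x,y)\le P_tf(x)\le\ee^{\Lambda t-t|b|^2}$.
\end{proof}

\subsection{Lower bound}\label{ssec:lower}

\begin{proposition}\label{prop:lower}
We have $\log P_t(x,y)\ge-\frac12t|b|^2-C\bigl(t|b|^3+\log t+1\bigr)$.
\end{proposition}

Put $\gamma=q_0/(12\lambda^2)$. For a constant $K>0$ and for $s\ge1$ and $u\in V$, define
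\[
g_s(u)=s^{-K}\exp\Bigl(b\cdot(u-y)+\frac s2|b|^2-Ks|b|^3-\frac{|u-y+sb|^2}{2\gamma s}\Bigr).
\]
The first two terms in the exponent give a plane wave solution of the Euclidean heat equation. The last term gives a Gaussian centred at $y-sb$, which reaches $x$ at time $s=t$. We need two properties of $g$, whose proofs close this section.

\begin{lemma}\label{lem:subsolution}
There is a choice of $K>0$, depending only on $c_p$ and $c_d$, such that $\partial_sg_s\le Lg_s$ on $V$ for all $s\ge1$.
\end{lemma}

\begin{lemma}\label{lem:initial}
For all $u\in V$, we have $g_1(u)\le C\,P_1(u,y)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Because of the Gaussian factor, $g_s(u)$ and its first two derivatives in $s$ are bounded on $[1,t]\times V$. Hence $s\mapsto g_s$ is differentiable in $\ell^\infty(V)$, and Lemma~\ref{lem:subsolution} gives
\[
\frac{\mathrm d}{\mathrm ds}\,P_{t-s}g_s=P_{t-s}(\partial_sg_s-Lg_s)\le0\qquad(1\le s\le t).
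\]
With Lemma~\ref{lem:initial} and the semigroup property, we conclude that
\[
t^{-K}\exp\bigl(-\tfrac12t|b|^2-Kt|b|^3\bigr)=g_t(x)\le P_{t-1}g_1(x)\le C\,P_t(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Put $t=h^\beta\tau$, let $u,v\in V_h$ be the vertices nearest to $x,y$, and let $r=|u-v|=|x-y|+O(h)$. Since $0<\beta<1$, we have $h^2\le t\le1$ and $hr\le t$ for all sufficiently small $h$. Propositions~\ref{prop:upper} and~\ref{prop:lower} then apply to the vertices $u/h$ and $v/h$ at time $t/h^2$, with $|b|=hr/t$. Together with \eqref{eq:scaling}, they yield
\[
\log p^h_t(x,y)=-\frac{r^2}{2t}+O\Bigl(\frac{hr^3}{t^2}+|\log h|\Bigr).
\]
Multiplying by $-2t$ and using $r^2=|x-y|^2+O(h)$ gives the claim.
\end{proof}

It remains to verify the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:subsolution}]
Fix $s\ge1$ and $u\in V$, and set $\eta=(y-sb-u)/(\gamma s)$. Differentiating $\log g_s(u)$ gives
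\begin{equation}\label{eq:time}
\frac{\partial_sg_s(u)}{g_s(u)}=\frac12|b|^2+b\cdot\eta+\frac\gamma2|\eta|^2-K\Bigl(\frac1s+|b|^3\Bigr).
\end{equation}
For $v\sim u$, we have $g_s(v)/g_s(u)=\ee^{\alpha_v+\zeta_v}$, where
\[
\alpha_v=b\cdot(v-u),\qquad \zeta_v=\eta\cdot(v-u)-\frac{|v-u|^2}{2\gamma s}.
\]
The inequality $\ee^\zeta\ge1+\zeta+\frac12\zeta_+^2$ holds for all real $\zeta$. Hence, with all sums taken over $v\sim u$,
\[
\frac{Lg_s(u)}{g_s(u)}\ge
\underbrace{\sum q_{uv}(\ee^{\alpha_v}-1)}_{S_1}
+\underbrace{\sum q_{uv}\ee^{\alpha_v}\zeta_v}_{S_2}
+\underbrace{\frac12\sum q_{uv}\ee^{\alpha_v}(\zeta_v)_+^2}_{S_3}.
\]
Since $|\alpha_v|\le1$, we have $\frac13\le\ee^{\alpha_v}\le3$ and $|\ee^{\alpha_v}-1-\alpha_v|\le\alpha_v^2$.

\emph{First sum.} By \eqref{eq:wave}, $S_1\ge\frac12|b|^2-|b|^3$.

\emph{Second sum.} By Lemma~\ref{lem:moments},
\begin{align*}
S_2&\ge\sum q_{uv}(1+\alpha_v)\,\eta\cdot(v-u)-|\eta|\sum q_{uv}\alpha_v^2-\frac{3}{2\gamma s}\sum q_{uv}|v-u|^2\\
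&=b\cdot\eta-|b|^2|\eta|-\frac{3}{\gamma s}
\;\ge\; b\cdot\eta-\frac\gamma2|\eta|^2-\frac{|b|^4}{2\gamma}-\frac3{\gamma s}.
\end{align*}

\emph{Third sum.} We keep a single term. Let $m=\max_{v\sim u}\eta\cdot(v-u)$, which is nonnegative by \eqref{eq:moments}. All the numbers $\eta\cdot(v-u)$ lie in $[-|\eta|,m]$, so \eqref{eq:moments} and \eqref{eq:rates} give
\[
0\le\sum q_{uv}\bigl(m-\eta\cdot(v-u)\bigr)\bigl(|\eta|+\eta\cdot(v-u)\bigr)\le\lambda m|\eta|-|\eta|^2 .
\]
Thus $m\ge|\eta|/\lambda$, and a neighbour $v$ attaining the maximum satisfies $|\eta|/\lambda\le(\zeta_v)_++1/(2\gamma s)$. Squaring this inequality and using $(a+a')^2\le2a^2+2a'^2$, we find
\[
S_3\ge\frac{q_0}{6}(\zeta_v)_+^2\ge\frac{q_0}{6}\Bigl(\frac{|\eta|^2}{2\lambda^2}-\frac1{4\gamma^2s^2}\Bigr)\ge\gamma|\eta|^2-\frac Cs .
\]

Adding the three bounds and using $|b|^4\le|b|^3$, we arrive at
\[
\frac{Lg_s(u)}{g_s(u)}\ge\frac12|b|^2+b\cdot\eta+\frac\gamma2|\eta|^2-C\Bigl(\frac1s+|b|^3\Bigr).
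\]
This constant $C$ does not involve $K$. In view of \eqref{eq:time}, we may take $K=C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
Let $r=|u-y+b|$. Since $b\cdot(u-y)+\frac12|b|^2\le b\cdot(u-y+b)\le r$, we have
\[
\log g_1(u)\le r-\frac{r^2}{2\gamma}.
\]
On the other hand, $d=d(u,y)\le C(1+r)$ by Lemma~\ref{lem:distance}, so Lemma~\ref{lem:poisson} gives
\[
\log P_1(u,y)\ge-\lambda+d\log q_0-\log d!\ge-C(1+r)^{3/2}.
\]
The claim follows because $r-r^2/(2\gamma)+C(1+r)^{3/2}$ is bounded above for $r\ge0$.
\end{proof}

\begin{remark}
Propositions~\ref{prop:upper} and~\ref{prop:lower} rely only on the bound $|v-u|\le1$ for $v\sim u$ and on the conclusions of Lemmas~\ref{lem:distance} and~\ref{lem:moments}. Planarity and the reversibility of the walk play no further role.
\end{remark}

\section{The graph regime}\label{sec:graph}

For $\beta>1$, the two bounds in Lemma~\ref{lem:poisson} already agree to leading order on the logarithmic scale.

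\begin{theorem}\label{thm:graph}
Let $(\Gamma_h)_{h>0}$ be isoradial graphs satisfying Assumptions~\ref{ass:primal} and~\ref{ass:dual}, and let $\beta>1$ and $\tau,R>0$. As $h\to0$,
\[
\frac{h}{\log h^{\beta-1}}\log p^h_{h^\beta\tau}(x,y)=h\,d_h(x,y)+O\bigl(|\log h|^{-1}\bigr)
\]
uniformly over $x,y\in\mathbb C$ with $|x-y|\le R$.
\end{theorem}

\begin{proof}
Put $d=d_h(x,y)$ and $T=h^{\beta-2}\tau$. With the convention $0\log0=0$, we have $\log d!=d\log d+O(d)$. Hence \eqref{eq:scaling} and Lemma~\ref{lem:poisson} give
\[
\log p^h_{h^\beta\tau}(x,y)=d\log(hT)-d\log(hd)+O\bigl(d+T+|\log h|\bigr).
\]
By Lemma~\ref{lem:distance}, $hd$ is bounded, and therefore so is $hd\log(hd)$. Moreover, $hT=h^{\beta-1}\tau\to0$. It follows that
\[
h\log p^h_{h^\beta\tau}(x,y)=hd\,\log h^{\beta-1}+O(1),
\]
and we divide by $\log h^{\beta-1}$.
\end{proof}

\end{document}
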